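# Iterating analytic choice on the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anglès d'Auriac and Kihara proved that one application of countable $\Sigma^1_1$ choice on $\mathbb N$ does not solve closed choice on Baire space. We show that any finite number of applications, even used non-uniformly and interleaved with hyperarithmetical operations, finds a point in a $\Pi^1_1$ set only if that set already has a hyperarithmetical point. We also determine the closure of this choice principle under composition. It is reached in exactly two steps, by finite choice followed by cofinite choice, and the opposite order is strictly weaker.

## 1. Introduction

We consider the following problems.

- $\mathsf{AC}=\widehat{\Sigma^1_1\text{-}\mathsf C_{\mathbb N}}$: given $\Sigma^1_1$ codes, with a real parameter, for nonempty sets $S_n\subseteq\mathbb N$, find $g\in\prod_nS_n$.
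- $\mathsf{Fin}$ and $\mathsf{Cof}$: the restrictions of $\mathsf{AC}$ in which all $S_n$ are finite, respectively cofinite.
- $\mathsf C=\mathsf C_{\mathbb N^{\mathbb N}}$: find a path through a given ill-founded tree. This is Weihrauch equivalent to $\Sigma^1_1$ dependent choice on $\mathbb N$ [AK].
- $\mathsf{UC}$: the restriction of $\mathsf C$ to trees with exactly one path.

The compositional product $f\star g$ allows one call to $g$ followed by one call to $f$. We write $f^{[n]}$ for $n$ successive calls, and $f^\diamond$ for finitely many calls with no bound fixed in advance.

### Previous results

Kihara, Marcone and Pauly [KMP] proved $\mathsf{UC}<_W\Sigma^1_1\text{-}\mathsf{WKL}<_W\mathsf{AC}\le_W\mathsf C$. Here $\Sigma^1_1\text{-}\mathsf{WKL}\equiv_W\mathsf{Fin}$ by [AK].

The main theorem of Anglès d'Auriac and Kihara [AK] is $\mathsf{AC}<_W\mathsf C$. Using a theorem of Harrington, they show that $\mathsf{ATR}_2\not\le_W\mathsf{AC}$. Goh's problem $\mathsf{ATR}_2$ [G] asks for a descending sequence in, or a jump hierarchy along, a given linear order.

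To my knowledge this is the strongest separation of $\mathsf{AC}$ from $\mathsf C$ so far. It concerns one call with computable post-processing. Its authors ask whether $\mathsf{UC}\star\mathsf{AC}<_W\mathsf C$, and call this one of the most important open questions. Later related work treats the problem $\mathsf{DS}$ of finding a descending sequence in an ill-founded linear order [GPV], and arithmetical problems between $\mathsf{ATR}_2$ and $\mathsf C$ [SY].

The arXiv version of [AK] also asserts that $\mathsf C\equiv_W\mathsf{Fin}\star\mathsf{Cof}$. Theorem C below shows that this is false. The argument there assumes that the approximation to the leftmost path of a $\Sigma^1_1$ tree changes finitely often at each coordinate. However, the second coordinate can change infinitely often while the first is still wrong. All references to [AK] are to the July 2019 arXiv version; I have not compared it with the journal version.

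### New results

Let $\mathrm{HYP}(X)$ be the set of $\Delta^1_1(X)$ reals. Write $X\ll Y$ if $Y$ computes every member of $\mathrm{HYP}(X)$.

A Turing ideal is *$f$-closed* if it contains a solution to each instance of $f$ that it contains. Instances and solutions are meant in the true sense, and are not interpreted inside the ideal. Following [HJ], write $f\le_\omega g$ if every $g$-closed ideal is $f$-closed. This is implied by $f\le_W g^\diamond$.

**Theorem A.** *Let $Q$ be a $\Pi^1_1(X)$ set of reals with no member in $\mathrm{HYP}(X)$. There is a countable Turing ideal that contains $X$, is $\mathsf{AC}$-closed, is closed under hyperarithmetical reducibility, and is disjoint from $Q$.*

So every computable ill-founded tree without a hyperarithmetical path witnesses the separation.

Call a problem $f$ *analytic* (*coanalytic*) if there is a lightface $\Sigma^1_1$ ($\Pi^1_1$) relation $R$ with $f(X)=\{Z:R(X,Z)\}$ for all $X\in\operatorname{dom}f$. The domain may be arbitrary.

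**Theorem B.**

1. *If $f$ is coanalytic, then $f\le_\omega\mathsf{AC}$ if and only if $f\le_W\mathsf{UC}$.*
2. *If $f$ is analytic, then $f\le_\omega\mathsf{AC}$ if and only if $f\le_W\mathsf{AC}\star\mathsf{AC}$.*

**Theorem C.** *We have*
$$\mathsf{AC}<_W\mathsf{UC}\star\mathsf{AC}<_W\mathsf{Fin}\star\mathsf{AC}<_W\mathsf{Fin}^{[2]}\star\mathsf{AC}<_W\cdots<_W\mathsf{AC}^\diamond<_W\mathsf C.$$
*Moreover, $\mathsf{Fin}\star\mathsf{AC}\equiv_W\mathsf{Fin}\star\mathsf{Cof}$, and*
$$\mathsf{AC}^\diamond\equiv_W\mathsf{AC}\star\mathsf{AC}\equiv_W\mathsf{Cof}\star\mathsf{Fin}\equiv_W\mathsf{Cof}\star\mathsf{Cof}.$$

In particular, the question quoted above has a positive answer. Section 8 answers further questions of [AK] and gives a Borel version of the separation.

The method is overspill along pseudo-well-orders, due to Harrison [H]; see also [Si, §V.4]. The key step is Lemma 4.1, which solves an instance of $\mathsf{AC}$ while preserving a fixed upper bound for the hyperarithmetical sets.

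## 2. Preliminaries

Reals are elements of $\mathbb N^{\mathbb N}$, and trees are nonempty subtrees of $\mathbb N^{<\mathbb N}$. Every real $q$ codes, in a fixed computable way, a double sequence of trees $(T_{n,m})$. It thereby codes the sets $S_n=\{m:T_{n,m}\text{ is ill-founded}\}$. By Kleene's normal form, any uniformly $\Sigma^1_1(X)$ sequence of sets has such a code, uniformly computable from $X$.

We use the usual procedural reading of $\star$ [BP]. For $f^\diamond$ we use the game formulation; see [HJ, W]. An instance is a pair $(e,x)$, viewed as a strategy. Given previous answers $g_0,\dots,g_{i-1}$, the value $\Phi_e(x,g_0,\dots,g_{i-1})$ is either a query $q_i$ or an instruction to halt with a specified output. A run is *legal* if $g_i\in f(q_i)$ at each step. We require that after each finite legal run the strategy halts or asks a query in $\operatorname{dom}f$, and that no legal run is infinite. The solutions are the outputs of halting legal runs.

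### Linear orders and hierarchies

For a linear order $L$ on a subset of $\mathbb N$, let $\mathrm{WF}(L)$ be its well-founded part. Call its other elements *nonstandard*. If $L$ is ill-founded, then $L\oplus\mathrm{WF}(L)$ computes a descending sequence.

The Kleene–Brouwer order $\mathrm{KB}(T)$ is ill-founded exactly when $T$ is. A descending sequence in $\mathrm{KB}(T)$ converges to a path through $T$, and this path is arithmetical in the sequence.

A *jump hierarchy over $X$ along $L$* is a sequence $(H_a)_{a\in L}$ with $H_a=(X\oplus H_{<a})'$, where $H_{<a}=\bigoplus_{b<_La}H_b$. We will use the following observation.

**(U)** Suppose two solutions of the same arithmetical recursion along initial segments of $L$ differ at a common level. Then the set of such levels has no least element. Hence a descending sequence in $L$ is arithmetical in $L$ and the two solutions.

### Classical facts

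For (F1)–(F3) see [Sa].

**(F1)** An arithmetical recursion with parameter $X$ along an $X$-computable well-order has a unique solution, which lies in $\mathrm{HYP}(X)$. Every member of $\mathrm{HYP}(X)$ is computable from a jump hierarchy over $X$ along such an order. It is also computable from the unique path of some $X$-computable tree.

**(F2)** (Kleene) Uniformly in $X$, there is an $X$-computable ill-founded tree with no path in $\mathrm{HYP}(X)$. Its Kleene–Brouwer order has no descending sequence in $\mathrm{HYP}(X)$.

**(F3)** Every $\Pi^1_1$ relation $R(x,n,j)$ can be uniformized in the number variable $j$ by a partial function with $\Pi^1_1$ graph. There is an enumeration $(\psi^X_e)_e$ of partial functions on $\mathbb N$ whose total members are exactly $\mathrm{HYP}(X)$, such that the relation "$\psi_e^X(i)=j$" is $\Pi^1_1$.

**(F4)** (cf. Enderton–Putnam [EP]) If $X\le_TA_k$ and $A_{k+1}'\le_TA_k$ for all $k$, then $X\ll A_0$. In particular, $X\ll H$ for every jump hierarchy $H$ over $X$ along an ill-founded order.

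Here is the short proof. Let $G$ be the jump hierarchy over $X$ along an $X$-computable well-order $V$. Suppose $A\ge_TX$ computes $G_{\le u}$ for each $u<_Vv$. Then $G_{<v}$ is the union of all $A$-computable jump hierarchies over $X$ along the segments $V_{\le u}$ with $u<_Vv$. So $G_{\le v}\le_TA^{(c)}$ for an absolute constant $c$. Taking $A=A_{k+c}$, induction on $v$ gives $G_{\le v}\le_TA_k$ for all $k$. Now apply (F1).

**(F5)** (Steel [St]) Let $P$ be an arithmetical relation. There is no sequence of reals $(A_k)$ such that, for every $k$, $A_{k+1}'\le_TA_k$ and $A_{k+1}$ is the unique $B$ with $P(A_k,B)$.

### Hyperarithmetical maps

Call a partial map $F$ on reals *hyperarithmetical* if there is a $\Sigma^1_1$ relation $R$ such that, for each $x\in\operatorname{dom}F$, the value $F(x)$ is the unique $z$ with $R(x,z)$. Then $F(x)\in\mathrm{HYP}(x)$. Also $F\le_W\mathsf{UC}$, because choice for $\Sigma^1_1$ singletons is equivalent to $\mathsf{UC}$ [KMP, §3].

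These maps are closed under composition and pairing. They include $\mathsf{UC}$, all arithmetical maps, and $x\mapsto x^{(\omega)}$. On $\operatorname{dom}F$, a $\Sigma^1_1$ condition on $(x,F(x))$ is a $\Sigma^1_1$ condition on $x$.

If $\varphi(x,n)$ has a $\Pi^1_1$ graph, then $x\mapsto\varphi(x,\cdot)$ is hyperarithmetical on the set of $x$ for which $\varphi(x,\cdot)$ is total. The defining relation is $\forall n,j\,(\varphi(x,n)=j\to z(n)=j)$.

## 3. Certificates and basic reductions

Let $T$ be a tree and $W$ a linear order. A *$W$-derivative* of $T$ is a sequence $(D_w)_{w\in W}$ satisfying
$$D_w=\{\sigma\in T:\ \forall v<_Ww\ \exists i\ \ \sigma^\frown i\in D_v\}.$$
It *survives* if the empty string belongs to every $D_w$.

A *$W$-certificate* for $q=(T_{n,m})$ consists of a function $g$ and $W$-derivatives $D^{n,m}$ of all the trees $T_{n,m}$, such that $D^{n,g(n)}$ survives for every $n$. We call $g$ its *answer*. Being a certificate is an arithmetical property. It is preserved by restriction to an initial segment of $W$.

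**Lemma 3.1.**

1. *If $W$ is a well-order, every ill-founded tree $T$ has a surviving $W$-derivative in $\mathrm{HYP}(T\oplus W)$. Every instance $q$ of $\mathsf{AC}$ has a $W$-certificate in $\mathrm{HYP}(q\oplus W)$.*
2. *If $W$ is ill-founded, every tree with a surviving $W$-derivative is ill-founded. Hence the answer of any $W$-certificate for $q$ is a solution to $q$.*

*Proof.* (1) The derivatives exist by (F1), simultaneously for all the trees. By induction on $w$, every node on a path through $T$ belongs to $D_w$. Let $g(n)$ be the least $m$ such that $D^{n,m}$ survives.

(2) Let $w_0>_Ww_1>_W\cdots$. The empty string is in $D_{w_0}$, and each node in $D_{w_k}$ has an immediate successor in $D_{w_{k+1}}$. This produces a path. ∎

Let $\mathsf{UB}$ be the problem: given $X$, find $Y\gg X$. The next lemma collects elementary reductions, some of them known. Note that two simultaneous calls to any one of $\mathsf{AC}$, $\mathsf{Fin}$, $\mathsf{Cof}$ can be merged into one call.

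**Lemma 3.2.**

1. *Both $\mathsf{UC}$ and $\mathsf{UB}$ are Weihrauch reducible to each of $\mathsf{Fin}$ and $\mathsf{Cof}$.*
2. $\mathsf{AC}\equiv_W\mathsf{Fin}\times\mathsf{Cof}$.
3. *There is a hyperarithmetical map $\kappa$ such that $\kappa(q,Y)\in\mathsf{Fin}(q)$ whenever $q\in\operatorname{dom}\mathsf{Fin}$ and $q\ll Y$.*
4. $\mathsf{Fin}\star\mathsf{AC}\equiv_W\mathsf{Fin}\star\mathsf{Cof}$.

*Proof.* (1) Suppose $T$ has a unique path $p$. The sets $\{p(n)\}$ and $\{k:k\ge p(n)\}$ are uniformly $\Sigma^1_1(T)$. By compactness, $p$ is uniformly computable from $T$ and any pointwise upper bound for $p$. This gives both reductions of $\mathsf{UC}$.

Given $X$, consider the two families of nonempty $\Sigma^1_1(X)$ sets, indexed by $(e,i)$:
$$\{j\le1:\neg(\psi^X_e(i)=1-j)\},\qquad \{k:\forall j\,(\psi^X_e(i)=j\to j\le k)\}.$$
The first consists of finite sets, and a choice function for it computes every set in $\mathrm{HYP}(X)$. The second consists of cofinite sets, and a choice function $g$ for it computes a pointwise upper bound for each member of $\mathrm{HYP}(X)$. By (F1) and the previous paragraph, $X\ll X\oplus g$.

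(2) One direction is clear. For the other, given $(T_{n,m})$, put
$$B_n=\{k:S_n\cap[0,k]\ne\emptyset\},\qquad F_{n,k}=\{m\le k:\forall l\le k\ \ \operatorname{rk}T_{n,l}\le\operatorname{rk}T_{n,m}\},$$
where ill-founded trees have rank $\infty$. The relation $\operatorname{rk}U\le\operatorname{rk}V$ is $\Sigma^1_1$: it says that some map $U\to V$ preserves strict extension. So these sets are uniformly $\Sigma^1_1$. Each $B_n$ is cofinite, and each $F_{n,k}$ is finite and nonempty. Moreover $F_{n,k}\subseteq S_n$ whenever $k\in B_n$. Choices from all these sets therefore compute a solution.

(3) The condition $S_n\subseteq[0,k]$ is $\Pi^1_1$. By (F3), a hyperarithmetical map of $q$ provides bounds $b(n)$ with $S_n\subseteq[0,b(n)]$.

Given $q$-computable trees $U,V$, select $V$ if $Y$ computes a surviving $\mathrm{KB}(U)$-derivative of $V$. Otherwise select $U$. If only $U$ is ill-founded, then $U$ is selected, by Lemma 3.1(2). If only $V$ is ill-founded, then $V$ is selected, by Lemma 3.1(1) and $q\ll Y$. So the selected tree is ill-founded whenever one of the two is.

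Apply this arithmetical rule successively to $T_{n,0},\dots,T_{n,b(n)}$, comparing each tree with the one currently selected. Let $\kappa(q,Y)(n)$ be the index of the last tree selected.

(4) Parts (1)–(3) give $\mathsf{AC}\le_W\mathsf{UC}\star\mathsf{Cof}$. Indeed, one call to $\mathsf{Cof}$ solves the cofinite half in (2) and provides a $Y$ from which $\kappa$ solves the finite half.

Also $\mathsf{Fin}\star\mathsf{UC}\le_W\mathsf{Fin}\times\mathsf{UC}\le_W\mathsf{Fin}$. This holds because the sets in the second query are uniformly $\Sigma^1_1$ in the original input. Hence $\mathsf{Fin}\star\mathsf{AC}\le_W\mathsf{Fin}\star\mathsf{UC}\star\mathsf{Cof}\le_W\mathsf{Fin}\star\mathsf{Cof}$. The converse is clear. ∎

By part (1), every $\mathsf{AC}$-closed ideal is $\mathsf{UB}$-closed, and hence closed under hyperarithmetical reducibility.

## 4. Proof of Theorem A

**Lemma 4.1.** *Suppose $X\ll Y$, and $L\le_TX$ is a linear order such that $\mathrm{WF}(L)$ is not arithmetical in $Y$. For every instance $q\le_TX$ of $\mathsf{AC}$, there are a nonstandard $a\in L$ and an $L_{\le a}$-certificate $\Gamma$ for $q$ with $X\oplus\Gamma\ll Y$.*

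*Proof.* Let $J$ be the set of $a\in L$ for which there are $\Gamma,H\le_TY$ such that

- $\Gamma$ is an $L_{\le a}$-certificate for $q$, and
- $H$ is a jump hierarchy over $X\oplus\Gamma$ along $L_{\le a}$.

Quantifying over Turing indices shows that $J$ is arithmetical in $Y$.

Let $a\in\mathrm{WF}(L)$. Lemma 3.1(1) gives a certificate $\Gamma\in\mathrm{HYP}(X)$. Then (F1) gives a hierarchy $H\in\mathrm{HYP}(X\oplus\Gamma)=\mathrm{HYP}(X)$. Both are computable from $Y$, so $a\in J$.

Thus $\mathrm{WF}(L)\subseteq J$, and equality is excluded by hypothesis. Take a nonstandard $a\in J$, with witnesses $\Gamma,H$. By (F4), $X\oplus\Gamma\ll H\le_TY$. ∎

The hypotheses on $X$, $Y$ and $L$ remain true with $X\oplus\Gamma$ in place of $X$, so the lemma can be iterated.

**Lemma 4.2.** *Let $X,Y,L$ be as in Lemma 4.1. There is an $\mathsf{AC}$-closed Turing ideal that contains $X$ and consists of $Y$-computable reals.*

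*Proof.* We build $X=X_0\le_TX_1\le_T\cdots$ with $X_s\ll Y$ for all $s$. Consider stage $s=\langle t,e\rangle$, where $t\le s$. If $\Phi_e(X_t)$ is total and is an instance of $\mathsf{AC}$, apply Lemma 4.1 to this instance and $X_s$, and put $X_{s+1}=X_s\oplus\Gamma$. By Lemma 3.1(2), $X_{s+1}$ computes a solution. Otherwise put $X_{s+1}=X_s$. The ideal $\{Z:\exists s\ Z\le_TX_s\}$ is as required. ∎

**Proof of Theorem A.** By (F2), fix an $X$-computable ill-founded linear order $L$ with no descending sequence in $\mathrm{HYP}(X)$. The set $\mathrm{WF}(L)$ is $\Pi^1_1(X)$ and not $\Delta^1_1(X)$, so it is not $\Sigma^1_1(X)$.

Let $Q^*$ be the union of $Q$ with the set of descending sequences in $L$. It is $\Pi^1_1(X)$ and disjoint from $\mathrm{HYP}(X)$.

Let $E$ be the set of $a\in L$ for which there is a jump hierarchy $Y$ over $X$ along $L_{\le a}$ such that $Y^{(\omega)}$ computes no member of $Q^*$. The last condition reads
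$$\forall e\ \big(\Phi_e(Y^{(\omega)})\text{ is total}\ \to\ \Phi_e(Y^{(\omega)})\notin Q^*\big),$$
which is $\Sigma^1_1(X)$. So $E$ is $\Sigma^1_1(X)$. By (F1), $E$ contains $\mathrm{WF}(L)$. Therefore $E$ has a nonstandard element. Let $Y$ be a witness for it.

By (F4), $X\ll Y$. No descending sequence in $L$ is arithmetical in $Y$, so neither is $\mathrm{WF}(L)$. Lemma 4.2 gives an $\mathsf{AC}$-closed ideal of $Y$-computable reals containing $X$. It is countable and disjoint from $Q$. Like every $\mathsf{AC}$-closed ideal, it is closed under hyperarithmetical reducibility. ∎

One cannot replace $\Pi^1_1$ by $\Sigma^1_1$ in Theorem A, as $Q=\{Y:X\ll Y\}$ shows.

## 5. Proof of Theorem B

Both right-to-left implications are immediate, using $\mathsf{UC}\le_W\mathsf{AC}$. Assume now that $f\le_\omega\mathsf{AC}$, and let $R$ define $f$.

**(1)** Suppose $R$ is $\Pi^1_1$. By Theorem A applied to $Q=f(X)$, each instance $X$ has a solution in $\mathrm{HYP}(X)$. Consider the following relation of $(X,e)$:
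$$\psi_e^X\text{ is total}\ \wedge\ \forall Z\,\big[\forall i,j\,(\psi^X_e(i)=j\to Z(i)=j)\ \to\ R(X,Z)\big].$$
It is $\Pi^1_1$, and for each instance $X$ it holds for some $e$. Uniformize it by a partial function $e(X)$ with $\Pi^1_1$ graph. Then $X\mapsto\psi^X_{e(X)}$ is a hyperarithmetical map that solves $f$. Hence $f\le_W\mathsf{UC}$.

**(2)** Suppose $R$ is $\Sigma^1_1$. Given an instance $X$, use the first call to $\mathsf{AC}$ to obtain $Y\gg X$.

We claim that some solution is arithmetical in $Y$. Let $T$ be an $X$-computable tree whose paths project onto $f(X)$, and let $L=\mathrm{KB}(T)$. If $\mathrm{WF}(L)$ is arithmetical in $Y$, then so are a descending sequence in $L$, a path through $T$, and a solution. Otherwise Lemma 4.2 applies. Its ideal is $f$-closed, so $Y$ computes a solution.

By the claim, the set
$$\{e:\Phi_e(Y^{(\omega)})\text{ is total and }R(X,\Phi_e(Y^{(\omega)}))\}$$
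is nonempty. It is uniformly $\Sigma^1_1(X\oplus Y)$. A second call to $\mathsf{AC}$ provides both an element $e$ of this set and, by Lemma 3.2(1), the real $Y^{(\omega)}$. Output $\Phi_e(Y^{(\omega)})$. ∎

## 6. Two calls suffice

The problem $\mathsf{AC}^\diamond$ is analytic, since being a halting legal run is a $\Sigma^1_1$ property. Hence $\mathsf{AC}^\diamond\le_W\mathsf C$, and Theorem B(2) gives $\mathsf{AC}^\diamond\equiv_W\mathsf{AC}\star\mathsf{AC}$.

We now show that the second call can be cofinite. The final step, taking the $L$-maximum of a large finite set, is the idea behind the link between $\mathsf{DS}$ and $\Pi^1_1$ bounding in [GPV].

**Proposition 6.1.** $\mathsf{AC}^\diamond\le_W\mathsf{Cof}\star\mathsf{UB}$.

*Proof.* Let $X$ be an instance of $\mathsf{AC}^\diamond$. Compute from $X$ a tree $T$ whose paths project onto the set of solutions, and put $L=\mathrm{KB}(T)$. Use $\mathsf{UB}$ to obtain $Y\gg X$.

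For $a\in L$, an *$a$-certified run* is a finite sequence $\Gamma_0,\dots,\Gamma_{r-1}$, with answers $g_0,\dots,g_{r-1}$, such that:

- for each $i<r$, the strategy $X$ responds to $g_0,\dots,g_{i-1}$ with a query $q_i$, and $\Gamma_i$ is an $L_{\le a}$-certificate for $q_i$;
- the strategy halts after $g_0,\dots,g_{r-1}$.

This is an arithmetical condition. If $a$ is nonstandard, the answers form a legal run, by Lemma 3.1(2).

Let $J$ be the set of $a$ such that $Y$ computes an $a$-certified run. For $a\in J$, let $\rho_a$ be such a run with least $Y$-index.

*Claim. If $Y^{(\omega)}$ computes no path through $T$, then $J$ has a nonstandard element.*

In this case $\mathrm{WF}(L)$ is not arithmetical in $Y$. Starting from $X_0=X$, answer the successive queries by Lemma 4.1. At step $i$ we have $q_i\le_TX_i\ll Y$. We obtain a nonstandard $a_i$ and an $L_{\le a_i}$-certificate $\Gamma_i$ with $X_{i+1}=X_i\oplus\Gamma_i\ll Y$. The run is legal, so it halts after finitely many steps. Choose a nonstandard $a$ below all the $a_i$, and restrict the certificates to $L_{\le a}$. This shows $a\in J$ and proves the claim.

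A hyperarithmetical map of $(X,Y)$ does all of the following. It decides whether $Y^{(\omega)}$ computes a path through $T$, returns such a path if there is one, and returns $J$ and $(\rho_a)_{a\in J}$.

Put $V=\mathbb N$ if there is such a path. Otherwise put
$$V=\{k: J\cap\{0,\dots,k\}\text{ contains a nonstandard element of }L\}.$$
Then $V$ is uniformly $\Sigma^1_1(X\oplus Y)$, and it is cofinite by the claim. By Lemma 3.2(1), one call to $\mathsf{Cof}$ provides both the value of the hyperarithmetical map and some $k\in V$.

If a path was returned, output its projection. Otherwise let $a$ be the $L$-greatest element of $J\cap\{0,\dots,k\}$. It is nonstandard, so $\rho_a$ gives a halting legal run. Return the output of that run. ∎

## 7. The strict inequalities

Throughout this section, $L$ is a computable ill-founded linear order with no hyperarithmetical descending sequence. Jump hierarchies are taken over $\emptyset$.

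**Proposition 7.1.** $\mathsf{UC}\star\mathsf{UB}\not\le_W\mathsf{AC}$.

*Proof.* Let $Q_0$ be the set of descending sequences in $L$, and $Q_1$ the set of jump hierarchies along $L$. For nonstandard $a\in L$, let $Q_{a+2}$ be the set of jump hierarchies along $L_{<a}$. Let all other $Q_i$ be empty. Each individual $Q_i$ is arithmetical. By the choice of $L$ and (F4), none has a hyperarithmetical member.

Let $P$ be the problem with a single computable instance whose solutions are the reals $i^\frown z$ with $z\in Q_i$.

First, $P\le_W\mathsf{UC}\star\mathsf{UB}$. Take $Y\gg\emptyset$. If $Y^{(\omega)}$ computes a descending sequence in $L$, output the one with least index, with tag $0$. Otherwise let $J$ be the set of $a$ such that $Y$ computes a jump hierarchy along $L_{\le a}$. This is an initial segment containing $\mathrm{WF}(L)$. By (U), these hierarchies agree, so their union is a jump hierarchy along $J$. Since $L\setminus J$ is arithmetical in $Y$, it is empty or has a least element $a$, which must be nonstandard. Output the union with tag $1$ or $a+2$, respectively. This is a hyperarithmetical map of $Y$.

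Suppose $P\le_W\mathsf{AC}$. Then a Turing functional $\Psi$ maps the solution set $S=\prod_nS_n$ of a computable instance to solutions of $P$. We use the finite modification argument of [AK]. Take an initial segment $\sigma$ of a member of $S$ that is long enough to determine the tag $i$ output by $\Psi$. By Theorem A, some $g\in S$ computes no member of $Q_i$. Overwrite the first $|\sigma|$ values of $g$ by $\sigma$. The result is still in $S$, and $\Psi$ computes a member of $Q_i$ from it. This is a contradiction. ∎

The next lemma gives an analogue of $\kappa$ for a fixed instance of $\mathsf{AC}$.

**Lemma 7.2.** *Let $q$ be a computable instance of $\mathsf{AC}$. There are an $\mathsf{AC}$-closed ideal $\mathcal I$ and a hyperarithmetical map $\gamma$ such that $\gamma(Z)\in\mathsf{AC}(q)$ for every $Z\in\mathcal I$ with $\emptyset\ll Z$.*

*Proof.* By Theorem A, take an $\mathsf{AC}$-closed ideal $\mathcal I$ containing no descending sequence in $L$. Then $\mathrm{WF}(L)$ is not arithmetical in any member of $\mathcal I$. Apply Lemma 4.1 with $X=\emptyset$ and some $Y\gg\emptyset$ in $\mathcal I$. We obtain a nonstandard $c$ and an $L_{\le c}$-certificate $\Gamma\in\mathcal I$ for $q=(T_{n,m})$. Let $h$ be its answer.

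Say that $Z$ *refutes* $(n,m)$ if, for some $a\le_Lc$, it computes an $L_{\le a}$-derivative of $T_{n,m}$ that does not survive. Let $\gamma(Z)(n)$ be the least $m$ such that $Z$ does not refute $(n,m)$. This definition is arithmetical. It uses the number $c$, but not $\Gamma$.

Let $Z\in\mathcal I$ with $\emptyset\ll Z$. By (U), any $Z$-computable derivative as above agrees with the corresponding derivative in $\Gamma$. So $Z$ does not refute $(n,h(n))$, and $\gamma(Z)$ is total.

Put $m=\gamma(Z)(n)$. Consider the set of $a\le_Lc$ such that $Z$ computes an $L_{\le a}$-derivative of $T_{n,m}$. It is arithmetical in $Z$ and contains $\mathrm{WF}(L)$ by (F1). So it has a nonstandard element. The corresponding derivative survives, since $(n,m)$ is not refuted. By Lemma 3.1(2), $T_{n,m}$ is ill-founded. ∎

**Proposition 7.3.** *For every $n\ge0$, $\ \mathsf{Fin}^{[n+2]}\not\le_W\mathsf{UC}\star\mathsf{Fin}^{[n]}\star\mathsf{AC}$.*

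*Proof.* By Lemma 3.2(1), $n+2$ calls to $\mathsf{Fin}$ produce, from a computable input, a chain
$$\emptyset\ll Z_0\ll Z_1\ll\cdots\ll Z_{n+1}.\tag{$*$}$$
Suppose a computable procedure produces such a chain with one call to $\mathsf{AC}$, then $n$ calls to $\mathsf{Fin}$, then one call to $\mathsf{UC}$. Its first query $q$ is computable. Take $\mathcal I$ and $\gamma$ from Lemma 7.2, and put
$$\mathcal A=\{(Y_0,\dots,Y_n)\in\mathcal I:\ Y_0\in\mathsf{AC}(q)\text{ and }Y_0\ll Y_1\ll\cdots\ll Y_n\}.$$
This set is nonempty, because $\mathcal I$ is closed under $\mathsf{AC}$ and $\mathsf{UB}$.

Given $x=(Y_0,\dots,Y_n)\in\mathcal A$, run the procedure as follows. Answer $q$ by $Y_0$. For $1\le i\le n$, answer the $i$-th $\mathsf{Fin}$-query $q_i$ by $\kappa(q_i,Y_i)$. Inductively, all answers preceding $q_i$ lie in $\mathrm{HYP}(Y_{i-1})$. Hence $q_i\ll Y_i$, so the new answer is correct and lies in $\mathrm{HYP}(Y_i)$. Give the unique answer to the final query.

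The resulting chain $(*)$ is a hyperarithmetical function of $x\in\mathcal A$, and so it lies in $\mathcal I$. Define hyperarithmetical maps on $\mathcal A$ by
$$F(x)=(\gamma(Z_0),Z_1,\dots,Z_n),\qquad G(x)=Z_{n+1}.$$
The real $\gamma(Z_0)$ solves $q$ and lies in $\mathrm{HYP}(Z_0)$. Therefore $F(x)\in\mathcal A$. Also $F(x)\in\mathrm{HYP}(Z_n)$, so $F(x)\ll G(x)$.

The map $x\mapsto F(x)\oplus G(x)$ reduces to $\mathsf{UC}$. So for $x\in\mathcal A$ we can uniformly compute a tree $T_x$ with a unique path $p_x$, and a fixed Turing functional $\Psi$ satisfies $\Psi(x\oplus p_x)=F(x)\oplus G(x)$.

Choose $x_0\in\mathcal A$. Put $x_{k+1}=F(x_k)$ and $A_k=x_k\oplus p_{x_k}$. Since $A'_{k+1}\in\mathrm{HYP}(x_{k+1})$, we have
$$A_{k+1}'\le_TG(x_k)\le_TA_k.$$
Moreover, $A_{k+1}$ is the unique $y\oplus p$ such that $y$ is the left half of $\Psi(A_k)$ and $p$ is a path through $T_y$. This condition is arithmetical and independent of $k$, contradicting (F5). ∎

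**Proof of Theorem C.** By Proposition 6.1 and Lemma 3.2(1), $\mathsf{AC}^\diamond$ reduces to both $\mathsf{Cof}\star\mathsf{Fin}$ and $\mathsf{Cof}\star\mathsf{Cof}$. Both of these reduce to $\mathsf{AC}\star\mathsf{AC}\le_W\mathsf{AC}^\diamond$. With Lemma 3.2(4), this proves the equivalences.

Proposition 7.1 gives $\mathsf{AC}<_W\mathsf{UC}\star\mathsf{AC}$. For each $n\ge0$,
$$\mathsf{Fin}^{[n]}\star\mathsf{AC}\le_W\mathsf{UC}\star\mathsf{Fin}^{[n]}\star\mathsf{AC}<_W\mathsf{Fin}^{[n+1]}\star\mathsf{AC}\le_W\mathsf{AC}^\diamond,$$
where strictness comes from Proposition 7.3. Finally, $\mathsf{AC}^\diamond\le_W\mathsf C$, while $\mathsf C\not\le_\omega\mathsf{AC}$ by Theorem A and (F2). ∎

## 8. Further consequences

We recall four more problems from [AK].

- $\mathsf{ATR}_{2'}$ asks for a descending sequence in a given linear order, or a jump hierarchy along an initial segment containing its well-founded part.
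- $\mathsf{AC}^{\rm foc}$ is $\mathsf{AC}$ restricted to sequences in which each set is finite or cofinite.
- $\mathsf{DC}^{\rm cof}$ asks for a path through a $\Sigma^1_1$ tree in which each node has cofinitely many immediate successors.
- $\mathsf{DC}^{\rm foc}$ also allows nonempty finite sets of successors.

We write $\le^a_W$ for Weihrauch reducibility with arithmetical reduction maps. Parts (2) and (3) below answer questions posed in [AK].

**Corollary 8.1.**

1. *None of $\mathsf{ATR}_2$, $\mathsf{DS}$, $\mathsf{DC}^{\rm cof}$ is $\le_\omega\mathsf{AC}$.*
2. $\mathsf{ATR}_2\not\le^a_W\widehat{\mathsf{ATR}_{2'}}$.
3. $\mathsf{Cof}<_W\mathsf{DC}^{\rm cof}$, *and* $\mathsf{AC}\equiv_W\mathsf{AC}^{\rm foc}<_W\mathsf{DC}^{\rm foc}$.

*Proof.* (1) The order $L$ of Section 7 is a computable instance of both $\mathsf{ATR}_2$ and $\mathsf{DS}$. In each case the solution set is arithmetical and, using (F4), has no hyperarithmetical member. Apply Theorem A.

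For $\mathsf{DC}^{\rm cof}$, take a computable ill-founded tree $T$ with no hyperarithmetical path. Let
$$U=\{\sigma:\exists p\in[T]\ \forall i<|\sigma|\ \ p(i)\le\sigma(i)\}.$$
This is a $\Sigma^1_1$ tree in which each node has cofinitely many immediate successors. If $g\in[U]$, then the subtree of $T$ bounded by $g$ is infinite and finitely branching. So $g'$ computes a path through $T$. An $\mathsf{AC}$-closed ideal disjoint from $[T]$, given by Theorem A, is therefore disjoint from $[U]$.

(2) We have $\widehat{\mathsf{ATR}_{2'}}\le_W^a\mathsf{Fin}$ by [AK, §2.4]. Since $\mathsf{AC}$-closed ideals are arithmetically closed, a reduction would contradict (1).

(3) Lemma 3.2(2) gives $\mathsf{AC}\equiv_W\mathsf{AC}^{\rm foc}$. The reductions to dependent choice are immediate, and they are strict by (1). ∎

The separation also holds without effectivity.

**Corollary 8.2.** *There is a closed set $P\subseteq\mathbb N^{\mathbb N}\times\mathbb N^{\mathbb N}$ with nonempty sections $P_X$ such that no Borel strategy making finitely many adaptive calls to $\mathsf{AC}$ solves $X\mapsto P_X$.*

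*Proof.* Let $P_X$ be the set of paths through the tree in (F2). A Borel strategy is a $\Delta^1_1(X)$ map for some $X$. Apply Theorem A to this $X$ and $Q=P_X$. The resulting ideal is closed under the strategy. On input $X$, answer every query inside the ideal. If the run halts, its output lies in the ideal, and hence outside $P_X$. ∎

Finiteness of the number of calls is necessary. With infinitely many successive calls one can build a path through any ill-founded tree, by choosing an extendible successor at each step.
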